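\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RZ}{\mathbb R/\mathbb Z}

\begin{document}

\title{Folded spines and the gem-complexity of 4-manifolds\\ represented by framed links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A framed link $(L,c)$ with $l$ components determines a compact PL 4-manifold $M^4(L,c)$. Casali and Cristofori represented it by a 5-colored graph with eight vertices for each of the $s$ crossings of a diagram, and four for each curl needed to adjust the framings. We prove that, up to an error $O(\sqrt{ls})$, six vertices per crossing always suffice. Four suffice when the framings are far from the writhes, and this number is optimal.

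As a consequence, the largest gem-complexity of $M^4(L,c)$, over all links with at most $s$ crossings, is $4s+2\sum|c_i|+O(\sqrt{ls})$ for every choice of even framings. We also bound the regular genus of $M^4(L,c)$ in terms of the tunnel number of $L$.
\end{abstract}

\section{Introduction}

Framed links give short descriptions of 4-manifolds, while edge-colored graphs ({\it gems}) encode their triangulations. The cost of passing from the first description to the second is measured by two PL invariants, the {\it gem-complexity} $k$ and the {\it regular genus} $\mathcal G$.

Let $L=L_1\cup\dots\cup L_l$ be a link in $\mathbb S^3$ with framings $c=(c_1,\dots,c_l)$. We denote by $M^4(L,c)$ the result of attaching 2-handles to $\mathbb D^4$ along $(L,c)$, and by $M^3(L,c)$ its boundary. If the boundary is a sphere, we cap it off. Fix a diagram of $L$ with $s$ crossings, let $w_i$ be the writhe of $L_i$, and set
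$$t_i=|c_i-w_i|,\qquad \bar t_i=\begin{cases}t_i&\text{if } t_i\ne0,\\ 2&\text{if } t_i=0.\end{cases}$$
Building on work of Lins \cite{Lins} and Casali \cite{Ca}, Casali and Cristofori \cite[Theorem 1]{CC} proved that
\begin{equation}\label{old}
k(M^4(L,c))\le 4s-l+2\sum_{i=1}^l\bar t_i,\qquad\quad \mathcal G(M^4(L,c))\le m_\alpha+l .
\end{equation}
Here $m_\alpha$ counts the regions of one color in a chess-board coloration, and the first inequality excludes the trivial knot. Their construction uses eight 4-simplices per crossing and four per curl. It was implemented by Burke \cite{Bu} and is the one described in the survey \cite{survey}; we know of no better general bound. Related estimates for triangulations of the 3-manifold can be found in \cite{Cha,JRST}.

The aim of this paper is to lower the cost of a crossing, and to find out how far it can be lowered. Unless otherwise stated, {\it diagrams are connected, and each component has both an overcrossing and an undercrossing}. This is automatic for non-split links when $s\ge1$, and can always be achieved by adding at most $3l$ crossings. Let $b_i$ be the number of maximal runs of consecutive overcrossings along $L_i$, so that $b_i\ge 1$ and $\sum b_i\le s$.

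\begin{thm}\label{main}
There is an absolute constant $C$ such that, for each framed link $(L,c)$:
\begin{itemize}
\item[(i)] $\displaystyle k(M^4(L,c))\le 2s-2l+1+\sum_{i=1}^l\big(\bar t_i+\max\{\bar t_i,2b_i\}\big)$;
\item[(ii)] $\displaystyle k(M^4(L,c))\le 2s+\sum_{i=1}^l\big(t_i+\max\{t_i,b_i\}\big)+C\sqrt{ls}$.
\end{itemize}
In particular, $k(M^4(L,c))\le 3s+2\sum t_i+C\sqrt{ls}$. If $t_i\ge b_i$ for all $i$, then $3s$ may be replaced by $2s$.
\end{thm}

Bound (i) is always smaller than the one in \eqref{old}, by at least $2l-1$. Bound (ii) comes from a construction which is not local: distant arcs of each component are matched, and the surgery solid torus is folded so that matched arcs share their simplices.

The next result says that Theorem \ref{main} is optimal as a function of the crossing number and the framings. For $c\in\Z^l$ put $|c|=\sum|c_i|$. Let $\kappa(s,c)$ be the maximum of $k(M^4(L,c))$ over all $l$-component links with crossing number at most $s$.

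\begin{thm}\label{sharp}
There is an absolute constant $C'$ such that, for all $s\ge l\ge1$ and $c\in\Z^l$:
\begin{itemize}
\item[(i)] $\kappa(s,c)\le 4s+2|c|+C'\sqrt{ls}$; moreover, $\kappa(s,c)\le 4s+2|c|-1$ if $l=1$ and $|c|\ge s$;
\item[(ii)] if all $c_i$ are even, then $\kappa(s,c)\ge 4s+2|c|-8l-1$.
\end{itemize}
\end{thm}

For comparison, \eqref{old} gives $6s+2|c|+O(l)$. The lower bound combines an averaging formula of Swartz \cite{Sw} with a signature estimate.

Our method also applies to the regular genus. Let $\tau(L)$ be the tunnel number of $L$ and $\mathcal H$ the Heegaard genus.

\begin{thm}\label{genus}
For each framed link, \ $\mathcal H(M^3(L,c))+l\ \le\ \mathcal G(M^4(L,c))\ \le\ \tau(L)+1+l$.
\end{thm}

Since $\tau(L)+1\le m_\alpha$ (Remark \ref{tunnel}), this refines the second inequality in \eqref{old}.

Some questions are left open. For blackboard framings (all $t_i=0$) and fixed $l$, we only locate the best coefficient of $s$ between $2$ and $3$ (Example \ref{torus}). Our lower bound for $\kappa$ requires even framings. Kirby diagrams with dotted components, which are also studied in \cite{CC}, are not treated here.

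\section{Colored graphs, spines and quadricolors}

We work in the PL category, with connected orientable 3- and 4-manifolds. For the following basic facts see \cite[Section 2]{CC} and \cite{CCg}.

An {\it $(n+1)$-colored graph} $\G$ is an $(n+1)$-regular multigraph whose edges are properly colored by $\Delta_n=\{0,\dots,n\}$. It is dual to a complex $K(\G)$, with one $n$-simplex for each vertex of $\G$ and with vertices labelled by $\Delta_n$. For $A\subset\Delta_n$, the {\it $A$-residues} are the components of the subgraph with colors in $A$. They correspond to the simplices labelled by $\Delta_n-A$, and represent their links. Their number is $g_A$, and $\hat\jmath$ stands for $\Delta_n-\{j\}$.

The graph $\G$ is a {\it gem} of $M$ if $|K(\G)|$ is the space $\widehat M$ obtained by coning off each component of $\partial M$. If $\G$ has {\it order} (number of vertices) $2p$ and $\varepsilon$ is a cyclic permutation of $\Delta_n$, then $\rho_\varepsilon(\G)$ is defined by
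\begin{equation}\label{rho}
2-2\rho_\varepsilon(\G)=\sum_j g_{\varepsilon_j,\varepsilon_{j+1}}+(1-n)p .
\end{equation}
The invariants $k(M)$ and $\mathcal G(M)$ are the minima of $p-1$ and of $\rho_\varepsilon(\G)$ over the gems of $M$. If $\partial M$ is empty or connected, any gem can be turned into a {\it crystallization} (all $g_{\hat\jmath}=1$) by $\sum_j(g_{\hat\jmath}-1)$ eliminations of 1-dipoles. Each of them removes two vertices and preserves $\rho_\varepsilon$.

A gem $\Lambda$ of a closed 3-manifold $Y$ lies on the Heegaard surface $\Sigma(\Lambda)$ which separates the vertices of $K(\Lambda)$ labelled $0,1$ from those labelled $2,3$. Its genus is $\rho_{(0,2,1,3)}(\Lambda)$.

\begin{defn}
A {\it spine} in $Y$ is a compact 2-polyhedron $P\subset Y$, locally modelled on the dual 2-skeleton of a triangulation, whose edges, faces and complementary regions are open cells. It is {\it labelled} if, at each vertex, the four local regions are bijectively labelled by $\Delta_3$. An edge is {\it good} if the three local regions along it receive the same labels from its two ends, and {\it bad} otherwise. A good edge is colored by the missing label.
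\end{defn}

A spine is dual to a (possibly singular) triangulation of $Y$, with one tetrahedron per vertex \cite{Mat}. If all its edges are good, its vertices and edges form a gem of $Y$, whose bicolored cycles bound the faces of $P$.

We need a slightly wider version of Lins's quadricolors \cite{Lins,CC}.

\begin{defn}\label{quad}
Let $\Lambda$ be a gem of $Y$. Let $Q$ be a cycle formed by three edges $P_1P_2$, $P_2P_3$, $P_3P_0$, of colors $1,2,3$, and by a $\{0,1\}$-colored path from $P_0$ to $P_1$ which begins and ends with color $0$. The {\it triad} of $Q$ consists of the 1-colored edges $P_0P_5$, $P_1P_2$, $P_3P_4$ (this defines $P_4$ and $P_5$). We call $Q$ a {\it quadricolor} if no bicolored cycle contains the whole triad. Quadricolors are {\it independent} if no bicolored cycle contains edges from two of their triads.
\end{defn}

Thus $P_0,\dots,P_5$ are distinct. For each $j\in\{0,2,3\}$, exactly two edges of the triad share a $\{1,j\}$-cycle, and different values of $j$ give different pairs. Independent quadricolors are disjoint.

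\section{From framed links to small 5-colored graphs}\label{constr}

We first fix a description of $Y=M^3(L,c)$. Write the boundary of a tubular neighborhood of $L_i$ as $T_i=L_i\times\RZ$, where the curves $L_i\times\{\theta\}$ give the framing $c_i$. The surgery solid torus is then $V_i=D_i\times\RZ$, where $D_i$ is a disk with $\partial D_i=L_i$.

At each crossing, join the two strands by a short vertical 1-handle, called a {\it tunnel}. It has two {\it feet} on the tori, a lateral wall, and a {\it middle disk} cutting it into two halves. The complement of the tunnels in the link exterior is cut by the regions of the diagram into an {\it upper ball} and a {\it lower ball}. Let $P_E$ be the union of these regions, the walls, the middle disks, and the tori $T_i$ with the open feet removed. It has $4s$ vertices, four on each middle disk.

If each foot is drawn as a point, the regions meet $T_i$ in the graphs of $h+u$ and $h-u$, for suitable functions $h:L_i\to\RZ$ and $u:L_i\to[0,\frac12]$. We call these two curves the {\it pattern} of $T_i$. The upper ball is adjacent to the band $|\theta-h|<u$, and:
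\begin{itemize}
\item[-] $u=0$ exactly at the undercrossings of $L_i$, where the foot is at $\theta=h$;
\item[-] $u=\frac12$ exactly at the overcrossings of $L_i$, where the foot is at $\theta=h+\frac12$;
\item[-] $h$ has degree $t_i$, for a suitable orientation of $\RZ$, because its graph is the blackboard framing.
\end{itemize}
Any two pairs $(h,u)$ with these properties give isotopic patterns, so we are free to choose the pair.

Enclose each maximal run of overcrossings or undercrossings of $L_i$ in the interior of a closed arc, called an {\it overpass} or {\it underpass}. The $2b_i$ arcs between these {\it passes} are the {\it ramps}. We take $u\le\frac18$ on underpasses and $u\ge\frac38$ on overpasses, with equality at their ends, and $u$ linear on ramps.

\bigskip
\noindent{\bf PROCEDURE A - from $(L,c)$ to a gem $\Lambda_A$ of $M^3(L,c)$:}
\begin{enumerate}
\item Take $h=0$ on the passes, and let $h$ be linear on each ramp, with an integer increment $d$.
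If $t_i>0$, choose increments $d\ge0$ with sum $t_i$, as few as possible being zero. If $t_i=0$, choose one increment $+1$, one $-1$, and all others zero. In both cases, let some ramp leading from an underpass to an overpass have $d\ge1$.
\item Add to $P_E$ the meridian disks $D_i\times\{\pm\frac14\}$.
\item Label the upper ball by $0$, the lower ball by $1$, the half $|\theta|<\frac14$ of each $V_i$ by $2$, and the other half by $3$.
\end{enumerate}

Each half-tunnel belongs to the region into which its foot opens. Hence every middle disk separates the labels $2$ and $3$. The pattern cuts $T_i$ into disks and meets both circles $\theta=\pm\frac14$. So we obtain a labelled spine with no bad edges, that is, a gem $\Lambda_A$.

The pattern meets the circles $\theta=\pm\frac14$ only over ramps, in $|2d+1|+|2d-1|$ points on each. This number is $2$ if $d=0$ and $4|d|$ otherwise. Therefore
\begin{equation}\label{orderA}
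\#V(\Lambda_A)=4s+2\sum_{i=1}^l\big(\bar t_i+\max\{\bar t_i,2b_i\}\big).
\end{equation}

\begin{rem}\label{spiral}
Consider a ramp from an underpass to an overpass with $d\ge1$. Lift $f=h-u$ and $g=h+u$ to increasing real functions starting at $\mp\frac18$. Let $P_2,P_3,P_0$ be the points of the pattern where $g=\frac14,\frac34,\frac54$, and let $P_1$ be the point where $f=\frac14$. The graph of $g$ from $P_2$ to $P_0$, closed up along $\theta=\frac14$, is a cycle $Q_i$ as in Definition \ref{quad}. It is a meridian of $L_i$ on $T_i$.

The edges of its triad cross the band $f<\theta<g$ at heights $\frac14,\frac34,\frac54$, so they do not all lie on one meridian disk. The part of the band between two consecutive undercrossings is a disk, and each of the three edges separates it. So the four faces of the band adjacent to them are distinct. Thus $Q_1,\dots,Q_l$ are quadricolors, and they are clearly independent.
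\end{rem}

The fifth color is added by the rule of \cite[Procedure B]{CC}, which we need for arbitrary gems.

\bigskip
\noindent{\bf PROCEDURE B - from a gem $\Lambda$ with independent quadricolors $Q_1,\dots,Q_l$ to $\G$:}
\begin{enumerate}
\item For each $Q_i$, add the 4-colored edges $P_0P_1$, $P_2P_3$, $P_4P_5$.
\item Add a 4-colored edge parallel to each 1-colored edge which belongs to no triad.
\end{enumerate}

\begin{thm}\label{handles}
Let $\Lambda$ represent the closed 3-manifold $Y$. Then $\G$ is a gem of the 4-manifold obtained from $Y\times[0,1]$ by attaching 2-handles along the curves $Q_i\times\{1\}$, framed by $\Sigma(\Lambda)$. The graphs $\G$ and $\Lambda$ have the same order and the same numbers $g_{\hat0},g_{\hat2},g_{\hat3}$, and
$$\rho_{(0,2,1,4,3)}(\G)=\rho_{(0,2,1,3)}(\Lambda)+l.$$
In particular, if $Y=M^3(L,c)$ and each $Q_i$ is a $0$-framed meridian of $L_i$, then $\G$ is a gem of $M^4(L,c)$.
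\end{thm}

We postpone the proof to Section \ref{proofhandles} and draw the first consequences.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Near $Q_i$ the surface $\Sigma(\Lambda_A)$ coincides with $T_i$, so $Q_i$ is a $0$-framed meridian. Procedure B gives a gem of $M^4(L,c)$ of order \eqref{orderA} with $g_{\hat2}=g_{\hat3}=l$. Eliminating $2(l-1)$ 1-dipoles yields the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Replace the tunnels at the crossings by a system of $\tau(L)$ unknotting tunnels. Their complement in the link exterior is a handlebody of genus $\tau(L)+1$. Cut it by disks into two balls, labelled $0$ and $1$, so that each disk separates the two labels. Cut and label the $V_i$ as in Procedure A, and slide the feet so that each tunnel joins the labels $2$ and $3$.

Now isotope the boundaries of the first family of disks. We arrange that, in a meridional annulus of each $T_i$, they form a non-empty set of parallel lines winding many times around $\RZ$. By further finger moves, away from the middle of these annuli, we make the boundaries of all the disks cut the Heegaard surface into cells (compare \cite{Ga}). We obtain a gem $\Lambda$ of $Y$ such that $\Sigma(\Lambda)$ has genus $\tau(L)+1$.

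In the middle of each annulus, two consecutive lines $f<g$ enclosing the label $0$ define a meridian $Q_i$ as in Remark \ref{spiral}; the path from $P_0$ to $P_1$ may now cross other lines. The four faces of the band adjacent to the triad are distinct parallelograms, so the $Q_i$ are independent quadricolors. Theorem \ref{handles} gives the upper bound.

For the lower bound, take a crystallization of $M=M^4(L,c)$ with $\rho=\rho_{(0,1,2,3,4)}=\mathcal G(M)$, naming the colors so that the $\hat4$-residue represents $Y$. Let $\rho_j$ be the genus of the $\hat\jmath$-residue for the induced permutation. By \cite{CCg}, $\chi(\widehat M)=2-2\rho+\sum\rho_j$, and $\rho_i+\rho_j\le\rho$ for non-consecutive colors $i\neq j$. Since $\chi(\widehat M)=l+2$,
$$l+\rho_4=(\rho_0+\rho_3)+(\rho_1+\rho_4)+(\rho_2+\rho_4)-2\rho\le\rho .$$
Finally, $\rho_4\ge\mathcal H(Y)$.
\end{proof}

\begin{rem}\label{tunnel}
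The chess-board surface made of the regions not counted by $m_\alpha$ has a handlebody as its exterior, and can be cut into a disk by $m_\alpha-1$ arcs. These arcs are unknotting tunnels. Hence $\tau(L)+1\le m_\alpha$.
\end{rem}

\begin{example}
If the knot $K$ has tunnel number one, then $\mathcal G(M^4(K,c))=3$ whenever $\mathcal H(M^3(K,c))\ge2$. By \cite{Mo}, this holds for every non-trivial $(p,q)$ torus knot and every $c\ne pq\pm1$.
\end{example}

\section{Proof of Theorem \ref{handles}}\label{proofhandles}

Let $\G_0$ be obtained from $\Lambda$ by doubling all 1-colored edges with color $4$. Let $\G_i$ be obtained from $\G_{i-1}$ by replacing the three 4-colored edges parallel to the triad of $Q_i$ (the {\it old} edges) with $P_0P_1$, $P_2P_3$, $P_4P_5$ (the {\it new} edges). Thus $\G_l=\G$, and all these graphs are bipartite.

Cut each simplex of $K(\G_0)$ along the hyperplane where the barycentric coordinates labelled $1$ and $4$ agree. Each half of the complex is a cone over $K(\Lambda)$, so $\G_0$ represents $Y\times[0,1]$. We will show that the passage from $K=K(\G_{i-1})$ to $K'=K(\G_i)$ attaches a 2-handle. We do so by describing the part of the complex which changes, checking that $K'$ has no new singularities, recognizing the handle, and finding its framing.

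\medskip
\noindent{\it Step 1: the modified subcomplex.}
Deleting the old edges cuts the $\{4,j\}$-cycles through them into paths, with the following endpoints:
$$\begin{array}{llll}
j=0:& P_0P_1,& P_2P_5,& P_3P_4;\\
j=2:& P_2P_3,& P_1P_4,& P_0P_5;\\
j=3:& P_4P_5,& P_0P_3,& P_1P_2.
\end{array}$$
Hence the new edges behave like the old ones: for each $j$ exactly two of them share a $\{4,j\}$-cycle, and different values of $j$ give different pairs. So $g_{4,j}$ and $g_{\hat\jmath}$ do not change for $j\in\{0,2,3\}$, and the $\hat1$-residue remains connected. Three $\{1,4\}$-cycles merge into a hexagon. In view of \eqref{rho}, this proves the numerical statements.

Let $v$ be the vertex labelled $1$, and let $Y_{i-1}$ and $Y_i$ be its links in $K$ and $K'$. The old edges are dual to three triangles of $Y_{i-1}$. These have the same vertices, and any two share exactly one edge. They form a surface with $\chi=0$ and connected boundary, that is, a M\"obius band $B$. In the same way, the new edges give a M\"obius band $B'\subset Y_i$.

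Let $W\subset K$ and $W'\subset K'$ be the unions of the tetrahedra dual to the old and to the new edges. By independence, the $\{1,4,j\}$-residues through the old edges are just the $\{4,j\}$-cycles with doubled edges. So $W$ is the cone over $B$ with apex $v$. The new edges lie on a single $\{1,4\}$-cycle. So $W'$ is the cone over $B'$, with the three triangles of its base identified to one triangle $\sigma$.

Residues which contain no old or new edge are the same in both graphs. Therefore $K$ and $K'$ coincide outside regular neighborhoods of $W$ and $W'$.

\medskip
\noindent{\it Step 2: links in $K'$.}
For $j,j'\in\{0,2,3\}$, the $\{4,j,j'\}$-residue through the new edges has the same order and number of bicolored cycles as before. The $\{1,4,j\}$-residue through them replaces two spherical residues, and has two fewer bicolored cycles. In both cases the Euler characteristic is $2$. So all 3-colored residues are spheres, and all vertex links of $K'$ are closed 3-manifolds.

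Let $x$ be a vertex of $\sigma$. Its link in $K$ is a 3-sphere. Its link in $W$ is a disk, namely the cone over a path of three edges, so the exterior of this disk is a ball. Its link in $W'$ is such a cone with the three base edges identified. This complex is collapsible: remove the three triangles in turn, starting from a free side. Hence the link of $x$ in $K'$ is the union of two balls, and is a sphere.

\medskip
\noindent{\it Step 3: the handle.}
Remove small open neighborhoods of the vertices labelled $1$ and $4$ from $K$ and $K'$. We obtain compact 4-manifolds $Z$ and $Z'$. The polyhedron $W\cap Z\cong B\times[0,1]$ collapses to $B\subset\partial Z$. So removing a regular neighborhood of it does not change $Z$, and the frontier of this neighborhood is identified with the solid torus $N(B)\subset Y_{i-1}$.

On the other hand, $W'\cap Z'$ collapses to $\sigma$, so its regular neighborhood is a 4-ball. The boundary of this ball is the union of the solid tori $N(B)$ and $N(B')$. Thus $Z'$ is obtained from $Z$ by attaching a 2-handle along the core of $N(B)$, framed by the meridian of $N(B')$.

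\medskip
\noindent{\it Step 4: the framed attaching circle.}
We work in $Y_{i-1}$, where color $4$ plays the role of color $1$. The band $B$ has two edges labelled $\{2,3\}$, an interior edge $a$ and a boundary edge $a'$. It leaves two sectors around $a$ and one around $a'$. They correspond to the paths $P_0P_1$, $P_2P_5$ and $P_3P_4$ in the first row of the table.

Let $\lambda\subset\partial N(B)$ run along $a$ in the sector $P_2P_5$ and return along $a'$. In $Y_i$, the sectors $P_2P_5$ and $P_3P_4$ are the two sides of one interior edge of $B'$, which is a non-separating arc of $B'$. So $\lambda$ is the meridian of $N(B')$.

The Heegaard surface $\Sigma$ meets $B$ in an arc, which crosses $P_1P_2$, $P_3P_4$ and $P_0P_5$ in this order. The arc starts in the $\{3,4\}$-colored face adjacent to $P_1P_2$, and meets $Q_i$ only on $P_1P_2$. Within $\Sigma$, push the path $P_0\dots P_1P_2$ of $Q_i$ off its $\{0,4\}$-cycle, to the side of the 3-colored edges, and around the starting point of the arc. The resulting curve misses $B$, and crosses the $\{0,4\}$-cycles only at $P_2$ and $P_3$.

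These cycles bound the meridian disks of one side of $\Sigma$, which is a regular neighborhood of the graph labelled $\{2,3\}$. Shrinking this neighborhood toward the graph carries our curve, in the complement of $B$, to $\lambda$. It carries the framing given by $\Sigma$ to the one given by $\partial N(B)$. So the handle is attached along $Q_i$, with the framing given by $\Sigma$. Both $N(B)$ and these isotopies avoid the other quadricolors, and the first statement of the theorem follows by induction on $i$.

\medskip
Finally, turn the handle decomposition of $M^4(L,c)$ upside down. It consists of $Y\times[0,1]$, of 2-handles along the $0$-framed meridians of $L$, and of a 4-ball \cite[Section 5.5]{GS}. This proves the last statement. \qed

\section{From folded spines to 5-colored graphs}

In Procedure A each ramp costs at least two vertices. We will now lay ramps against each other in pairs, so that a pair costs as much as one ramp did. The proof of Theorem \ref{main}(ii) has three steps:
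\begin{itemize}
\item[(a)] we color the crossings black and white, with few color changes, and match black arcs of each component with white ones (Lemmas \ref{separ} and \ref{match});
\item[(b)] we fold the solid tori along the matched arcs, obtaining a labelled spine with few bad edges (Procedure C and Proposition \ref{folded});
\item[(c)] we remove the bad edges, at a bounded cost for each (Lemma \ref{repair}).
\end{itemize}
All constants implied by $O(\cdot)$ are absolute.

The first lemma combines separators with necklace splitting, an idea which goes back to \cite{BL,GW}.

\begin{lemma}\label{separ}
Let $U_1,\dots,U_l$ be disjoint sets of vertices of a planar 4-regular graph with $s$ vertices. The vertices can be colored black and white so that, in each $U_i$, the numbers of the two colors differ by at most one, and $O(\sqrt{ls})$ edges have ends of different colors.
\end{lemma}

\begin{proof}
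By \cite{LT}, a planar graph with $m$ vertices is separated by at most $\sqrt{8m}$ vertices into two parts of size at most $2m/3$. Distribute the separator between the parts. In this way any set of $m\ge2$ vertices of our graph splits into two sets of size at most $2m/3$, joined by at most $4\sqrt{8m}$ edges. Split recursively, and order the vertices so that all the resulting sets are intervals.

The necklace theorem \cite{GW,AW} states that a string with an even number of beads of each of $l$ types can be divided into two equal shares with at most $l$ cuts. Ignoring one element of each odd $U_i$, we get a balanced coloring which changes at most $l$ times along our order.

An edge with ends of different colors is cut in the splitting of some interval which is not monochromatic. The intervals with size in $\big((\frac23)^{j+1}s,(\frac23)^js\big]$ are pairwise disjoint, so at most $\min\{l,(\frac32)^{j+1}\}$ of them are not monochromatic. The number of edges in question is therefore at most
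$$\sum_{j\ge0}\min\{l,(3/2)^{j+1}\}\cdot4\sqrt{8\,(2/3)^js}=O(\sqrt{ls}).$$
\end{proof}

Apply the lemma to the diagram of $L$, letting $U_i$ contain one crossing from each overpass of $L_i$. Put a {\it change point} on each edge of the diagram whose ends have different colors. Let $n_i$ be the number of change points on $L_i$, so that $n=\sum n_i=O(\sqrt{ls})$. The change points divide $L$ into black and white parts.

\begin{lemma}\label{match}
On $L_i$ there is a family of disjoint arcs, arranged in non-crossing pairs $(I,I')$, such that:
\begin{itemize}
\item[-] $I$ is black and $I'$ is white;
\item[-] $I$ and $I'$ begin and end with whole overpasses, and contain equally many overpasses;
\item[-] at least one and at most $8n_i+2$ ramps lie outside all these arcs.
\end{itemize}
\end{lemma}

\begin{proof}
Discard the overpasses which contain a change point; there are at most $n_i$ of them. Group the others according to the monochromatic part containing them. The numbers of black and of white ones differ by at most $n_i+1$.

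As long as both colors remain, there are two cyclically consecutive non-empty groups of opposite colors. Match the smaller one with equally many overpasses at the adjacent end of the other, and remove them all. They span a pair $(I,I')$, and all later pairs lie on one side of it. Each step empties a group, so there are at most $n_i$ pairs. In the end at most $2n_i+1$ overpasses are unmatched.

The number of ramps outside the arcs is twice the number of unmatched overpasses plus twice the number of arcs. The last claim follows.
\end{proof}

Call the ramps outside the matched arcs {\it free}. Let $p_i\le b_i$ be the number of ramps in the black matched arcs of $L_i$, and put $q_i=\min\{t_i,p_i\}$.

\bigskip
\noindent{\bf PROCEDURE C - from $(L,c)$ to a folded spine $P$ in $M^3(L,c)$:}
\begin{enumerate}
\item Take $h=\frac12$ on the passes in the black matched arcs, $h=0$ on all other passes, and $h$ linear on the ramps. The increment is $1$ on $q_i$ ramps of the black matched arcs, $+\frac12$ on each ramp entering such an arc, $-\frac12$ on each ramp leaving it, and $0$ on all other ramps.
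\item In one free ramp of $L_i$, next to its underpass, insert two consecutive arcs on which $u=\frac18$. On the first one, $J_i$, let $h$ increase linearly by $t_i-q_i+3$. On the second let it decrease linearly by $3$. Now $h$ has degree $t_i$.
\item Identify each $I$ with its partner $I'$, reversing the orientation, sending passes to passes and ramps linearly to ramps. Choose disjoint rectangles $I\times[0,1]\subset D_i$ whose segments $\{x\}\times[0,1]$ join identified points; this is possible since the pairs do not cross. In $V_i$, collapse each segment $\{x\}\times[0,1]\times\{\theta\}$ to a point.
\item After the collapse, $V_i$ consists of annuli $I\times\RZ$ and of solid tori, arranged in a tree. Let $P$ be the image of $P_E$, with all the open feet removed, together with the two meridian disks $\theta=\pm\frac14$ of each of these solid tori.
\end{enumerate}

Step 3 collapses disjoint embedded copies of $(\text{annulus})\times[0,1]$ onto annuli. Hence the quotient is still $Y$, by a homeomorphism which is the identity away from them.

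\begin{prop}\label{folded}
The polyhedron $P$ is a spine with at most $4s+2\sum(t_i+\max\{t_i,b_i\})+O(n+l)$ vertices. It admits a labelling which has $O(n+l)$ bad edges and agrees over each $J_i$ with that of Procedure A.
\end{prop}

\begin{proof}
Each annulus $I\times\RZ$ carries a black pattern on one side and a white pattern on the other. Over an overpass, the black pattern stays within $\frac18$ of $\theta=0$, and the white one within $\frac18$ of $\theta=\frac12$. Over an underpass these positions are exchanged. So the two patterns are disjoint over the passes. The upper ball is adjacent to a band centered at $\frac12$ on the black side, and at $0$ on the white side. It follows that:
\begin{itemize}
\item[($*$)] on the annulus, the foot at an overcrossing opens into the upper ball on the opposite side, and the foot at an undercrossing opens into the lower ball on the opposite side.
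\end{itemize}

Over a ramp the patterns are the graphs of $h\pm u$ and of $\pm u$. They cross twice where $h\in\Z$, once where $h+2u\in\Z$, and once where $h-2u\in\Z$. Here $h$ runs from $\frac12$ to $\frac12+d$, and $2u$ runs between $\frac14$ and $\frac34$. This gives $2$ transverse intersections if $d=0$, and $4$ if $d=1$.

Each boundary circle of an annulus is a triple line of $P$. It is crossed by the two patterns and the two meridian disks at the six distinct points $\pm\frac18,\pm\frac38,\pm\frac14$. Hence $P$ has the required local structure.

The complementary regions are the upper ball, the lower ball and the halves of the solid tori, each with some half-tunnels attached along disks. So they are balls. On each annulus the singular graph is connected and contains both boundary circles. On each torus it is connected, and contains a longitude and a meridian of $T_i$'s product structure: a circle $\theta=\frac14$, and either a triple line or a cycle over $J_i$ as in Remark \ref{spiral}. So all faces are disks, and $P$ is a spine.

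There are $4s$ vertices at the crossings. For each $i$ there are $2p_i+2q_i$ vertices inside the annuli, and $4(t_i-q_i+3)$ over $J_i$. Their sum is $2t_i+2\max\{t_i,p_i\}+12$. All other vertices lie over the closed free ramps, a bounded number over each. This gives the stated count.

Label the local regions at the vertices as follows.
\begin{itemize}
\item[-] At a black crossing, the upper and lower balls get $0$ and $1$. The half-tunnels on the overstrand and on the understrand get $2$ and $3$.
\item[-] At a white crossing, the upper and lower balls get $2$ and $3$. The half-tunnels on the overstrand and on the understrand get $0$ and $1$.
\item[-] Inside an annulus, the upper and lower balls get $0$ and $1$ on the black side, and $2$ and $3$ on the white side.
\item[-] Over $J_i$, use the labels of Procedure A. Elsewhere, choose the labels arbitrarily.
\end{itemize}
The sides of the middle disks are good, and so are the edges lying entirely over some $J_i$. Of the other edges, only $O(n+l)$ pass over a change point or meet the part of $P$ over a closed free ramp.

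Each remaining edge is of one of two kinds. It may join two consecutive crossings of the same pass and the same color, in which case it is good by definition. Or it may run along a pattern inside an annulus, in which case it is good by ($*$).
\end{proof}

\begin{lemma}\label{repair}
Let $P$ be a labelled spine in $Y$ with $N$ vertices and $m$ bad edges. Then $Y$ has a gem of order at most $N+O(m)$, whose spine coincides with $P$, labels included, near the vertices and the good edges of $P$. Germs of distinct faces of $P$ belong to distinct faces of the new spine.
\end{lemma}

\begin{proof}
We first subdivide the regions so that each has a single label. In the dual triangulation, let $F$ be the union of the triangles dual to the bad edges. The abstract boundary of a region $R$ is a 2-sphere, and $F$ meets it in a graph $F_R$. Cut $R$ along disjoint disks bounded by the boundary curves of a thin regular neighborhood of $F_R$.

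These curves avoid the vertices and the good edges, and cross each bad edge six times in all. They meet each face in chords, which come from its two sides in parallel pairs. There are $3m$ such pairs, and we put them in general position with at most one crossing in each. The result is a spine with at most $9m$ new vertices.

Two corners of old vertices lie in the same new region only if they are joined, on the boundary of $R$, by a path of good edges. In that case they have the same label. So the new regions can be labelled by $\Delta_3$ compatibly with all the old labels. Dually, we have a triangulation of $Y$ with labelled vertices, in which only the new tetrahedra can have a repeated label.

By \cite[Theorem 3.1]{IKN}, a proper 4-coloring of a subcomplex of a simplicial complex of dimension at most $3$ extends to a proper 4-coloring of a subdivision which leaves the subcomplex intact. Take the simplices with a repeated label, in order of increasing dimension. Regard each as the cone over its already subdivided boundary, and apply this result. Only finitely many cases occur, so each new tetrahedron is cut into a bounded number of pieces. The old tetrahedra and their faces are untouched. The dual graph of the resulting triangulation is the required gem.
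\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Over $J_i$ the pattern makes at least three turns. On the second turn take the cycle $Q_i$ of Remark \ref{spiral}. It consists of good edges and is a $0$-framed meridian of $L_i$. The six faces adjacent to its triad are two distinct meridian disks and four distinct parallelograms, and they are different for different $i$.

Apply Lemma \ref{repair} to the spine of Proposition \ref{folded}. In the resulting gem of $M^3(L,c)$ the $Q_i$ are independent quadricolors, with the same framings. By Theorem \ref{handles}, Procedure B gives a gem of $M^4(L,c)$ of order at most
$$4s+2\sum_{i=1}^l\big(t_i+\max\{t_i,b_i\}\big)+O(n+l).$$
Since $n=O(\sqrt{ls})$ and $l\le s$, the statement follows.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

For $\phi\in H^1(Y;\Z_2)$, let $\nu(Y,\phi)$ be the minimum of $\dim H_1(S;\Z_2)$ over the closed embedded surfaces $S\subset Y$ dual to $\phi$. These may be disconnected or non-orientable. The following proposition is the argument which Swartz \cite[Section 3]{Sw} applied to lens spaces.

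\begin{prop}\label{swartz}
If $\phi\ne0$ and $r=\dim H_1(Y;\Z_2)$, then every gem of $Y$ has order at least $8\nu(Y,\phi)+16-16r$.
\end{prop}

\begin{proof}
We may take a crystallization, of order $N$. Each of the eight cocycles representing $\phi$ determines a normal surface $S$ dual to $\phi$, which meets once the edges where the cocycle is $1$. An edge, a triangle and a tetrahedron meet $4$, $6$ and $7$ of these surfaces, respectively. So the sum of their Euler characteristics is $4(N+4)-12N+7N=16-N$.

The edges joining any two vertices form the core of a Heegaard handlebody, so no cocycle representing $\phi$ is constant on them. Hence any two vertices are joined by an edge missing $S$, and $Y-S$ is connected. The components of $S$ are therefore independent in $H_2(Y;\Z_2)$, and there are at most $r$ of them. Thus $\chi(S)\le2r-\nu(Y,\phi)$. Summing over the eight surfaces gives the claim.
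\end{proof}

We estimate $\nu$ by a signature argument of a familiar kind (compare \cite{LRS}). The signature $\sigma(K)$ of a knot is normalized so that the positive $(2,m)$ torus knot has $\sigma=1-m$.

\begin{lemma}\label{sign}
Let $K$ be a knot, $c$ an even integer, $Y=M^3(K,c)$, and $\phi$ the non-zero class in $H^1(Y;\Z_2)$. Then $\nu(Y,\phi)\ge|\sigma(K)+c/2|$.
\end{lemma}

\begin{proof}
Suppose that the double cover determined by $\phi$ extends to a double cover $\widetilde X\to X$ of a compact oriented 4-manifold, branched over a closed surface with normal Euler number $e$. By the $G$-signature theorem, $\xi=2\sigma(X)-\sigma(\widetilde X)-e/2$ depends only on the boundary and on $\phi$. It vanishes for the zero class. In our case $\xi=\operatorname{sgn}(c)-\sigma(K)-c/2$, by \cite[Lemma 3.1]{CG}.

Let $S$ be dual to $\phi$. Cutting $X=Y\times[-1,1]$ along $S\times[0,1]$ defines a double cover $\widetilde X$ branched over $S\times\{0\}$. It is given by $\phi$ over $Y\times\{1\}$ and is trivial over $Y\times\{-1\}$. Here $e=0$ and $\sigma(X)=0$, so $|\xi|=|\sigma(\widetilde X)|$.

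Now $\widetilde X$ deformation retracts to two copies of $Y$ glued along $S$, and both copies are homotopic into $\partial\widetilde X$. By the Mayer--Vietoris sequence, the intersection form of $\widetilde X$ has rank at most $\dim H_1(S;\mathbb Q)$. Hence $\dim H_1(S;\mathbb Q)\ge|\xi|$, which settles the case $c=0$. If $c\ne0$, then $H_2(Y;\Z)=0$ and $S$ is non-orientable. So $\dim H_1(S;\Z_2)\ge|\xi|+1\ge|\sigma(K)+c/2|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Add at most $3l$ crossings to obtain a diagram of the standing form. Let $s_i$ be the number of undercrossings of $L_i$, so that $\sum s_i\le s+3l$. Then $b_i\le s_i$ and $t_i\le|c_i|+s_i$. Hence $t_i+\max\{t_i,b_i\}\le2|c_i|+2s_i$, and Theorem \ref{main}(ii) gives the first bound.

If $l=1$, add curls until there are exactly $s$ crossings. When $|c|\ge s$, both $\bar t_1$ and $2b_1$ are at most $|c|+s$. Theorem \ref{main}(i) gives the second bound.

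(ii) Let $m\in\{s-1,s\}$ be odd. Let $K$ be the $(2,m)$ torus knot, taken positive if $c_1\le0$ and negative otherwise. Let $L$ be the split union of $K$ and $l-1$ trivial knots. Then $Y=M^3(L,c)$ is the connected sum of the surgeries on the components, and $\dim H_1(Y;\Z_2)=l$. Let $\phi$ be non-zero on every summand.

A surface dual to $\phi$ can be compressed until it misses the connected sum spheres, without increasing $\dim H_1(\,\cdot\,;\Z_2)$. So Lemma \ref{sign} gives $\nu(Y,\phi)\ge m-1+|c|/2$. Every gem of $M^4(L,c)$ contains a residue representing $Y$. By Proposition \ref{swartz},
$$k(M^4(L,c))\ge4\nu(Y,\phi)+7-8l\ge4s+2|c|-8l-1 .$$
\end{proof}

\begin{example}\label{torus}
For each knot and each even $c$, the same argument gives $k(M^4(K,c))\ge|4\sigma(K)+2c|-1$. Let $K$ be the positive $(2,s)$ torus knot with its standard diagram, and let $c\le0$ be even, so that $t=t_1=s+|c|$. Then
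$$2s+2t-5\ \le\ k(M^4(K,c))\ \le\ 2s+2t+C\sqrt s ,$$
and for $c\le-s$ the upper bound improves to $2s+2t-1$. The bound \eqref{old} is $4s+2t-1$. Thus neither coefficient in Theorem \ref{main}(ii) can be lowered in the range $t_i\ge b_i$.

For the blackboard framing, add a negative curl to the positive $(2,s-1)$ torus knot, with $s$ even. Then $c=s-2$, and we get $k\ge2s-5$. The general upper bound in this case is $3s+C\sqrt s$, and we do not know whether the coefficient $3$ is optimal.
\end{example}

\end{document}
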